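\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf Bootstrap Unit Root Tests for Large Panels with Unrestricted Cross-Sectional Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider block wild bootstrap versions of the group-mean and pooled augmented Dickey--Fuller panel unit root tests. Existing justifications of such tests under unrestricted cross-sectional dependence hold the number of units $N$ fixed. For vector linear processes, we prove that the tests have asymptotically exact size with $N$ as large as $T^{2-\eta}$, for any $\eta>0$ and with no condition on the dependence between units. The key requirement is that an effective number of units $r\le N$ be small relative to the squared block length, and this requirement is sharp. When $r$ diverges, the group-mean tests detect alternatives at distance $1/(T\sqrt r)$ from unity. When $N/T^2\to\infty$, no valid test has power at the usual distance $1/(T\sqrt N)$, even with independent units.
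\end{abstract}

\section{Introduction}

Panel unit root tests are routinely applied to collections of exchange rates, prices and output series, where the cross-section supplies the power that a single series lacks. The pooled test of Levin, Lin and Chu (2002) and the group-mean test of Im, Pesaran and Shin (2003) remain the standard choices. Their limit theory assumes independent units, which economic panels rarely have; see Breitung and Pesaran (2008) for a review.

One response is to model the dependence. Bai and Ng (2004), Moon and Perron (2004) and Pesaran (2007) attribute it to a few common factors, and much of the corresponding theory takes $N/T\to0$; see Wichert et al.\ (2019). Breitung and Das (2005) and Zhang, Pan and Gao (2018) instead bound the eigenvalues of the cross-sectional covariance matrix. In either case, the researcher has to know beforehand which description fits the data.

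The other response, due to Maddala and Wu (1999), is to bootstrap entire cross-sections. Chang (2004) developed a sieve version, and Herwartz and Siedenburg (2008) a wild version for pooled statistics. The results closest to ours are those of Palm, Smeekes and Urbain (2011) for the moving block bootstrap, and of Smeekes and Urbain (2014) for block and dependent wild bootstraps. They allow very general dependence across units and over time, but they keep $N$ fixed. The tests are nevertheless implemented for large datasets (Smeekes and Wilms, 2023). Gao et al.\ (2025) let $N$ grow under both weak and strong dependence, but their bootstrap results concern means.

Letting $N$ grow changes the nature of the problem. Every individual statistic has a nonzero mean that depends on the serial correlation of its unit, and errors in reproducing these means accumulate over the cross-section. In addition, the group-mean statistic is a sum of nonlinear functionals of arbitrarily dependent random walks. It has no known rate of convergence and need not have a limiting distribution.

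In this paper, we establish bootstrap validity in this setting. To our knowledge, it is the first such result for these tests with $N$ and $T$ growing jointly and the dependence left unrestricted. We use the block wild bootstrap with Rademacher weights and block length $\ell$. Our first result shows that the bootstrap $p$-value is asymptotically uniform if $r=o(\ell^2)$, where $r\le N$ is an effective number of units. A suitable block length then accommodates $N=O(T^{2-\eta})$, whatever the dependence. Our second result shows that the group-mean tests have power in $1/(T\sqrt r)$ neighborhoods of unity when $r\to\infty$.

Our third result marks the limits. The condition $r=o(\ell^2)$ cannot be weakened, so conventional block lengths can lead to rejection of a true null with probability tending to one. Moreover, when $N/T^2\to\infty$, no test of any kind combines validity under our assumptions with power at the usual panel rate.

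Section~\ref{sec:model} introduces the model and the statistics. Section~\ref{sec:boot} describes the bootstrap and states the results. Section~\ref{sec:practice} discusses the choice of block length, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Unit root testing in dependent panels}\label{sec:model}

\subsection{The model}

For units $i=1,\dots,N$ and dates $t=1,\dots,T$, let
\begin{equation}
y_{it}-\mu_i=\rho_i(y_{i,t-1}-\mu_i)+u_{it},\qquad y_{i0}=\mu_i ,
\end{equation}
where the $\mu_i$ are unrestricted. For a fixed integer $k\ge0$, we also observe the presample differences $\Delta y_{it}=u_{it}$, $1-k\le t\le0$. The null hypothesis $H_0$ is that $\rho_i=1$ for all $i$.

Let $R=(R_{ij})$ be the long-run correlation matrix of $(u_{1t},\dots,u_{Nt})'$, and define
\begin{equation}
\sigma^2:=\sum_{i,j=1}^N R_{ij}^2,\qquad r:=N^2/\sigma^2 .
\end{equation}
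We call $r\in[1,N]$ the \emph{effective number of units}. It equals $N$ for independent units, and $G$ for $G$ independent and equally sized groups of identical units. It stays bounded under a pervasive nonstationary factor. The tests use neither $R$ nor $r$.

\subsection{The test statistics}

For each unit, regress $\Delta y_{it}$ on $y_{i,t-1}$, a constant and $\Delta y_{i,t-1},\dots,\Delta y_{i,t-k}$, over $t=1,\dots,T$. Let $\hat\varsigma_i^2$ be the residual sum of squares divided by $T-k-2$. Let $\mathring y_{i,t-1}$ be the residual from projecting $y_{i,t-1}$ on the other regressors, and put
\[
\hat n_i:=\frac1T\sum_{t=1}^T\mathring y_{i,t-1}\Delta y_{it},\qquad
\hat v_i:=\frac1{T^2}\sum_{t=1}^T\mathring y_{i,t-1}^2 .
\]
The \emph{group-mean} statistics add up the individual $t$-ratios or normalized coefficients:
\begin{equation}\label{eq:gm}
S=\sum_{i=1}^N\frac{\hat n_i}{\hat\varsigma_i\hat v_i^{1/2}}\qquad\text{or}\qquad S=\sum_{i=1}^N\frac{\hat n_i}{\hat v_i}.
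\end{equation}
The \emph{pooled} statistics first standardize each unit and then aggregate:
\begin{equation}\label{eq:pool}
S=N\bar n/\bar v^{\nu},\qquad
\bar n:=\frac1N\sum_{i=1}^N\frac{\hat n_i}{\hat\varsigma_i^2},\qquad
\bar v:=\frac1N\sum_{i=1}^N\frac{\hat v_i}{\hat\varsigma_i^2},\qquad \nu\in\{\tfrac12,1\}.
\end{equation}
An undefined statistic is set to zero. All four tests reject for small $S$. We apply no mean or variance adjustment, and we do not assume that $k$ lags remove the serial correlation.

\section{Block wild bootstrap}\label{sec:boot}

\subsection{Implementation}

We use the block weights of Shao (2011), which Smeekes and Urbain (2014) brought to unit root testing. We take them to be Rademacher and apply them to the uncentered first differences.

\begin{algorithm}\label{alg}\leavevmode
\begin{enumerate}
\item Split $1,\dots,T$ into $q:=\lceil T/\ell\rceil$ consecutive blocks of length $\ell$. The last block may be shorter.
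\item Draw an independent uniform sign for each block, and let $w_t$ be the sign of the block containing $t$.
\item Set $y^*_{it}=y_{it}$ for $t\le0$. For $t\ge1$, generate $y^*_{it}=y^*_{i,t-1}+w_t\Delta y_{it}$, using the same $w_t$ for all units.
\item Compute the statistic from the bootstrap panel, and call it $S(w)$.
\item Repeat with independent draws $w^1,\dots,w^B$.
\end{enumerate}
\end{algorithm}

With $\PP^*$ denoting probability given the data, the ideal and simulated $p$-values are
\[
\hat p:=\PP^*\{S(w)\le S\},\qquad \hat p_B:=\frac{1+\#\{b:S(w^b)\le S\}}{B+1}.
\]

\subsection{Assumptions}

Limits are taken as $T\to\infty$. The number of units and the whole data generating process may change with $T$, but the constants below may not. We write $\|\cdot\|_m$ for the $L^m$ norm.

\begin{assumption}\label{as1}
(a) $u_{it}=\sum_{l\ge0}\psi_{il}'\varepsilon_{t-l}$, where the $\varepsilon_t$ are i.i.d.\ mean-zero random vectors of any dimension; (b) for every $m\ge2$, $\sum_{l\ge0}(1+l)\max_i\|\psi_{il}'\varepsilon_0\|_m\le C_m<\infty$; (c) $\omega_i^2:=\mathrm{Var}(\sum_{l\ge0}\psi_{il}'\varepsilon_0)\ge c>0$ for all $i$.
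\end{assumption}

\begin{assumption}\label{as2}
For some $\delta>0$, $N\le T^{1/\delta}$ and $T^{\delta}\le\ell\le T^{1-\delta}$.
\end{assumption}

\begin{assumption}\label{as3}
$r/\ell^2\to0$.
\end{assumption}

Parts (b) and (c) of Assumption~\ref{as1} involve only moments of one unit at a time. The coordinates of $\varepsilon_t$ need not be independent, uncorrelated or symmetrically distributed, and $R$ may be any correlation matrix. This covers any number of factors of any strength, spatial dependence, lagged spillovers, common i.i.d.\ volatility shocks, and cointegration across units. Assumption~\ref{as3} is implied by $N=o(\ell^2)$.

\begin{remark}
Our results hold along every sequence of processes satisfying the assumptions. They are therefore uniform over such processes for given $N$, $\ell$ and constants.
\end{remark}

\subsection{Results}

We begin with size.

\begin{theorem}\label{th1}
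Let $H_0$ and Assumptions~\ref{as1}--\ref{as3} hold. For each statistic in \eqref{eq:gm} and \eqref{eq:pool},
\[
\sup_{0\le\alpha\le1}\big|\PP(\hat p\le\alpha)-\alpha\big|\to0 .
\]
For fixed $B$ and $\alpha\in(0,1)$, $\PP(\hat p_B\le\alpha)\to\lfloor\alpha(B+1)\rfloor/(B+1)$.
\end{theorem}

Since $r\le N$, the block length can be chosen without knowing anything about the dependence.

\begin{corollary}\label{cor}
Let $H_0$ and Assumption~\ref{as1} hold, and let $N=O(T^{2-\eta})$ for some $\eta>0$. Then the conclusions of Theorem~\ref{th1} hold with $\ell=\lceil N^{1/4}T^{1/2}\rceil$.
\end{corollary}

Indeed, this choice gives $T^{1/2}\le\ell=O(T^{1-\eta/4})$ and $r/\ell^2\le\sqrt N/T\to0$. The next result shows that long blocks preserve the gain in power from the cross-section.

\begin{theorem}\label{th2}
Let Assumptions~\ref{as1}--\ref{as3} hold and $r\to\infty$. Let $\rho_i=1-c_i/(T\sqrt r)$, where the $c_i\ge0$ are uniformly bounded and $\bar c:=\liminf N^{-1}\sum_ic_i>0$. For both statistics in \eqref{eq:gm} and every $\alpha\in(0,1)$,
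\[
\liminf\PP(\hat p\le\alpha)\ge1-\frac{C}{\alpha\bar c^{\,2}},
\]
where $C$ depends only on $k$ and the constants in Assumption~\ref{as1}.
\end{theorem}

If the eigenvalues of $R$ are bounded, then $r$ is of order $N$. The tests then operate in the same $1/(T\sqrt N)$ neighborhoods as the Gaussian power envelope for independent units (Moon, Perron and Phillips, 2007). Under independence, the local power of the group-mean test with asymptotic critical values was derived by Harris et al.\ (2010).

Our last result concerns the restrictions on $N$.

\begin{theorem}\label{th3}
(a) Let $H_0$ and Assumption~\ref{as2} hold, let $k=0$, and let $u_{it}=e_{it}+\Delta e'_{it}$, where all $e_{it}$ and $e'_{it}$ are independent $\mathcal N(0,1)$. Thus $r=N$. Consider either statistic in \eqref{eq:gm}. If $\liminf N/\ell^2>0$, then $\limsup E\hat p<1/2$, so $\hat p$ is not asymptotically uniform. If $N/\ell^2\to\infty$, then $\hat p\to0$ in probability.

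(b) Let $N/T^2\to\infty$ and $c>0$. Let $\mathbb Q_T$ be the law of the panel with $\mu_i=0$, independent $\mathcal N(0,1)$ errors and $\rho_i=1-c/(T\sqrt N)$. There are laws $\PP_T$ with independent Gaussian units, satisfying $H_0$ and Assumption~\ref{as1}, whose total variation distance from $\mathbb Q_T$ tends to zero.
\end{theorem}

By part (b), any test with asymptotic level $\alpha$ under Assumption~\ref{as1} has asymptotic power at most $\alpha$ against $\mathbb Q_T$, however large $c$ is. The exponent two in Corollary~\ref{cor} is therefore the best possible for tests with power at the panel rate. The argument is a quantitative panel version of the near observational equivalence in Blough (1992) and Faust (1996).

\subsection{Discussion}

Consider a group-mean statistic. Its mean is of order $N$, whereas $S(w)-S$ fluctuates on the scale $\sigma=N/\sqrt r$. The bootstrap must therefore reproduce the average individual bias up to $o(r^{-1/2})$. Regenerating the lagged level recursively reproduces the bias to first order, as it does in the stationary panels of Gon\c{c}alves and Kaffo (2015). The question is the size of what remains.

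Sign changes at the block boundaries perturb each individual statistic by a term of order $\ell^{-1/2}$. Adding these terms in absolute value would require $r=o(\ell)$. We do better because Dickey--Fuller statistics are \emph{even} functions of the path. Their first-order perturbations are then odd functions of the path, so they are nearly centered and partly cancel across units. The systematic error is of order $1/\ell$ per unit, which leads to Assumption~\ref{as3}. Theorem~\ref{th3}(a) shows that an error of this order does occur.

We never estimate the distribution of $S$ itself. We show that the \emph{differences} $S(w^b)-S$ behave as they would for Gaussian random walks, for which sign changes are an exact symmetry. This is in the spirit of the approximate randomization tests of Canay, Romano and Shaikh (2017), and of Wang and Xu (2022), who treat a quadratic statistic under arbitrary covariances. Nonlinear statistics require two further results. Lemma~\ref{lem5} is an invariance principle on the scale $\sigma$ that uses only marginal moments. Lemma~\ref{lem6} rules out ties uniformly over all correlation matrices.

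\section{Practical implications}\label{sec:practice}

For a single series, block lengths of order $T^{1/3}$ are customary. In the example of Theorem~\ref{th3}(a), where each series is a random walk observed with noise, that choice is valid only if $N=o(T^{2/3})$. With $N$ proportional to $T$, it rejects a true null with probability tending to one.

The block length should therefore grow with $N$. Protection against every form of dependence calls for $\sqrt N\ll\ell\ll T$, and the rule in Corollary~\ref{cor} is the geometric mean of these two bounds. We do not claim that it is optimal in finite samples. Strong dependence lowers $r$, so it relaxes the requirement on $\ell$.

\section{Concluding remarks}\label{sec:concl}

The block wild bootstrap gives group-mean and pooled unit root tests of asymptotically exact size in panels with nearly $T^2$ arbitrarily dependent units. The condition on the block length is sharp, and beyond $T^2$ units no valid test has power at the panel rate.

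Our analysis covers individual intercepts, a fixed lag order, and innovations that are i.i.d.\ over time with moments of all orders. It does not cover incidental trends, data-driven lag selection, nonstationary volatility, or schemes that resample blocks with replacement.

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}
\noindent\hspace*{-1.5em}Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.

Bai, J. and S. Ng (2004). A PANIC attack on unit roots and cointegration. \emph{Econometrica} 72, 1127--1177.

Blough, S. R. (1992). The relationship between power and level for generic unit root tests in finite samples. \emph{J. Appl. Econometrics} 7, 295--308.

Breitung, J. and S. Das (2005). Panel unit root tests under cross-sectional dependence. \emph{Statist. Neerlandica} 59, 414--433.

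Breitung, J. and M. H. Pesaran (2008). Unit roots and cointegration in panels. In \emph{The Econometrics of Panel Data}, 3rd ed. Springer.

Canay, I. A., J. P. Romano and A. M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.

Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8, 233--248.

Chang, Y. (2004). Bootstrap unit root tests in panels with cross-sectional dependency. \emph{J. Econometrics} 120, 263--293.

Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34, 2061--2076.

Faust, J. (1996). Near observational equivalence and theoretical size problems with unit root tests. \emph{Econometric Theory} 12, 724--731.

Gao, J., F. Liu, B. Peng and Y. Yan (2025). Panel data estimation and inference: homogeneity versus heterogeneity. arXiv:2502.03019.

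Gon\c{c}alves, S. and M. Kaffo (2015). Bootstrap inference for linear dynamic panel data models with individual fixed effects. \emph{J. Econometrics} 186, 407--426.

Hall, P. and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Harris, D., D. I. Harvey, S. J. Leybourne and N. D. Sakkas (2010). Local asymptotic power of the Im--Pesaran--Shin panel unit root test and the impact of initial observations. \emph{Econometric Theory} 26, 311--324.

Herwartz, H. and F. Siedenburg (2008). Homogenous panel unit root tests under cross sectional dependence: finite sample modifications and the wild bootstrap. \emph{Comput. Statist. Data Anal.} 53, 137--150.

Im, K. S., M. H. Pesaran and Y. Shin (2003). Testing for unit roots in heterogeneous panels. \emph{J. Econometrics} 115, 53--74.

Levin, A., C.-F. Lin and C.-S. J. Chu (2002). Unit root tests in panel data: asymptotic and finite-sample properties. \emph{J. Econometrics} 108, 1--24.

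Maddala, G. S. and S. Wu (1999). A comparative study of unit root tests with panel data and a new simple test. \emph{Oxford Bull. Econ. Statist.} 61, 631--652.

Moon, H. R. and B. Perron (2004). Testing for a unit root in panels with dynamic factors. \emph{J. Econometrics} 122, 81--126.

Moon, H. R., B. Perron and P. C. B. Phillips (2007). Incidental trends and the power of panel unit root tests. \emph{J. Econometrics} 141, 416--459.

Palm, F. C., S. Smeekes and J.-P. Urbain (2011). Cross-sectional dependence robust block bootstrap panel unit root tests. \emph{J. Econometrics} 163, 85--104.

Pesaran, M. H. (2007). A simple panel unit root test in the presence of cross-section dependence. \emph{J. Appl. Econometrics} 22, 265--312.

Phillips, P. C. B. and V. Solo (1992). Asymptotics for linear processes. \emph{Ann. Statist.} 20, 971--1001.

Shao, X. (2011). A bootstrap-assisted spectral test of white noise under unknown dependence. \emph{J. Econometrics} 162, 213--224.

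Smeekes, S. and J.-P. Urbain (2014). A multivariate invariance principle for modified wild bootstrap methods with an application to unit root testing. GSBE Research Memorandum 008, Maastricht University.

Smeekes, S. and I. Wilms (2023). bootUR: an R package for bootstrap unit root tests. \emph{J. Statist. Software} 106(12).

Wang, R. and W. Xu (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. \emph{Biometrika} 109, 1117--1132.

Wichert, O., I. G. Becheri, F. C. Drost and R. van den Akker (2019). Local asymptotic equivalence of the Bai and Ng (2004) and Moon and Perron (2004) frameworks for panel unit root testing. arXiv:1905.11184.

Zhang, B., G. Pan and J. Gao (2018). CLT for largest eigenvalues and unit root testing for high-dimensional nonstationary time series. \emph{Ann. Statist.} 46, 2186--2215.
\par\endgroup

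\appendix
\section{Appendix: Proofs}

\subsection{The setup}

The statistics are invariant to the location and scale of each unit, so we set $\mu_i=0$ and $\omega_i=1$. Put $X_{it}:=\sum_l\psi_{il}'\varepsilon_t$. The $N\times T$ array $X$ has rows $X_i$ and i.i.d.\ columns $X_{\cdot t}$ with covariance $R$. Let $Z$ be an independent array with i.i.d.\ $\mathcal N(0,R)$ columns.

Fix $B$ and block sign sequences $w^1,\dots,w^B$, and let $w^0\equiv1$, so that $S(w^0)=S$. We set $w_t=1$ for $t\le0$ and write $wx$ for the coordinatewise product. The signs are held fixed unless stated otherwise. Constants $c,C>0$ may change from line to line, and all bounds are uniform in units, dates and signs. We write $U=\cO(a)$ if $\|U\|_m\le C_ma$ for every $m$.

Let $\lambda:=N/(\sigma T)=\sqrt r/T$ and $\varrho_{ij}:=|R_{ij}|+1/T$. Under Assumptions~\ref{as2} and \ref{as3}, for large $T$,
\begin{equation}\label{eq:sums}
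\lambda\le T^{-\delta},\qquad \sum_{i,j}\varrho_{ij}\le2N\sigma,\qquad \sum_{i,j}|R_{ij}|\varrho_{ij}\le2\sigma^2,\qquad \|R\|_{\rm op}\le\sigma .
\end{equation}

We use three standard facts.
\begin{itemize}
\item[(F1)] \emph{Rosenthal's inequality} (Hall and Heyde, 1980, Theorem 2.12). For martingale differences $d_t$ and $m\ge2$,
\[
\Big\|\sum_td_t\Big\|_m\le C_m\Big\|\sum_tE_{t-1}d_t^2\Big\|_{m/2}^{1/2}+C_m\Big(\sum_t\|d_t\|_m^m\Big)^{1/m}\le 2C_m\Big(\sum_t\|d_t\|_m^2\Big)^{1/2}.
\]
\item[(F2)] \emph{Mehler's formula.} Let $\zeta,\zeta'$ be standard Gaussian vectors with cross-covariance $\rho I$. If $f_m,g_m$ are the Hermite components of degree $m$ of square-integrable $f,g$, then $Ef(\zeta)g(\zeta')=\sum_{m\ge0}\rho^m\langle f_m,g_m\rangle$.
\item[(F3)] \emph{Carbery and Wright (2001).} A nonzero polynomial $P$ of degree at most two in a Gaussian vector satisfies $\PP(|P|\le\eta\|P\|_2)\le C\eta^{1/2}$, where $C$ is an absolute constant.
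\end{itemize}

For $x\in\mathbb R^T$, let $\xi_t(x):=\sum_{s=1}^tx_s$ and $\bar\xi:=T^{-1}\sum_{t=1}^T\xi_{t-1}$. Define
\[
n(x):=\frac{\xi_T^2/2-\bar\xi\xi_T}{T},\qquad V(x):=\frac1{T^2}\sum_{t=1}^T(\xi_{t-1}-\bar\xi)^2+\frac1T,
\]
\[
M(x):=1+\sum_{b=0}^B\Big\{T^{-1/2}\max_t|\xi_t(w^bx)|+\frac1{V(w^bx)}\Big\}.
\]
A smooth function $f(x)$ is \emph{regular} if, for every $m\ge0$, its partial derivatives of order $m$ are bounded by $C_mT^{-m/2}M(x)^{C_m}$. For a function of two rows $(x,x')$, replace $M(x)$ by $M(x)+M(x')$. Products of regular functions are regular, and so is $\sqrt T\partial_tf$. The functions $n(w^bx)$ and $V(w^bx)^\nu$, for real $\nu$, are regular and even. Parity always refers to changing the sign of all arguments at once.

A \emph{hybrid} is an array $Y$ whose $t$th column is either $X_{\cdot t}$ or $Z_{\cdot t}$, except that a bounded number of columns may be multiplied by constants in $[0,1]$.

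\subsection{Interim lemmas}

\begin{lemma}\label{lem1}
Let $x$ have independent centered coordinates $x_t=\cO(1)$, all but a bounded number of which have variance at least one. Let $z$ be any random vector with $\max_t|z_t|=\cO(T^{-1/2})$. Then $\max_t|\xi_t(x)|=\cO(\sqrt T)$ and $1/V(x+z)=\cO(1)$. In particular, $M(Y_i)=\cO(1)$ for every hybrid $Y$.
\end{lemma}

\begin{proof}
The first claim follows from Doob's inequality and (F1). For the second, take an integer $a\le T/2$, and choose $a$ disjoint runs of $L=\lfloor T/a\rfloor$ consecutive dates in $\{0,\dots,T-1\}$. Let $Q_j(x)$ be the sum of squared deviations of $\xi_t(x)$ from its mean over run $j$.

The $Q_j(x)$ are independent. All but a bounded number satisfy $EQ_j\ge(L^2-1)/6$ and $EQ_j^2\le CL^4$. For these, $\PP(Q_j\ge cL^2)\ge c$ by the Paley--Zygmund inequality. Moreover, for every $j$,
\[
TV(x+z)^{1/2}\ge Q_j(x+z)^{1/2}\ge Q_j(x)^{1/2}-L^{3/2}\max_t|z_t| .
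\]
Hence, for every $m$,
\[
\PP\{V(x+z)<c/a^2\}\le Ce^{-ca}+\PP\big(\sqrt T\max_t|z_t|>c\sqrt a\big)\le C_ma^{-m}.
\]
Since $V\ge1/T$, this range of $a$ controls the whole tail of $1/V$.
\end{proof}

We repeatedly expand a regular function in a bounded number of columns of a hybrid, around zero. In the integral form of the remainder, the intermediate points are again hybrids. By Lemma~\ref{lem1} and H\"older's inequality, a remainder of order $m$ is therefore $\cO(T^{-m/2})$.

\begin{lemma}\label{lem2}
Let Assumption~\ref{as1} hold and let $Y$ be a hybrid.
\begin{itemize}
\item[(a)] For regular $H$, $|EH(Y_i,Y_j)-EH(Z_i,Z_j)|\le CT^{-1/2}$. If $H$ is even, the bound is $C/T$.
\item[(b)] If $f,g$ are regular, both odd or both even, and $Ef(Z_i)=0$, then $|Ef(Y_i)g(Y_j)|\le C\varrho_{ij}$.
\item[(c)] If $f_1,\dots,f_N$ are regular and odd, $U\in\mathbb R^N$ is fixed and $m\ge2$, then
\[
\Big\|\sum_iU_if_i(Y_i)\Big\|_m\le C_m\big(\sigma^{1/2}|U|_2+T^{1/m-1/2}|U|_1\big).
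\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replace the columns of $Y$ by those of $Z$ one at a time, as in Lindeberg's method (see Chatterjee, 2006). A rescaled column costs $O(1/T)$, because first-order terms have mean zero. For any other column, the first two moments agree. Its cost is $O(T^{-2})$ plus a bounded combination of terms $E\partial^3H(Y'_i,Y'_j)$, where $Y'$ is a hybrid and $\partial^3$ is a third partial derivative. These terms are $O(T^{-3/2})$, which proves the first bound.

If $H$ is even, then $T^{3/2}\partial^3H$ is regular and odd, so its Gaussian mean is zero. By the first bound, each such term is $O(T^{-2})$, which proves the second.

(b) The product $f(x)g(x')$ is even. Apply (a), and then (F2).

(c) Call the sum $G$. By (a), $|EG|\le C|U|_1T^{-1/2}$. Let $E_t$ denote expectation given the first $t$ columns, and let $Y^{(t)}$ be $Y$ with column $t$ set to zero. A first-order expansion in that column gives
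\[
E_tG-E_{t-1}G=T^{-1/2}\sum_iU_iY_{it}g_{it}+\cO(|U|_1/T),\qquad g_{it}:=E_{t-1}\sqrt T\partial_tf_i(Y_i^{(t)})=\cO(1).
\]
The conditional variance of the leading term is at most $T^{-1}\|R\|_{\rm op}\sum_iU_i^2g_{it}^2$, and $\|R\|_{\rm op}\le\sigma$. The whole increment is $\cO(|U|_1T^{-1/2})$. The first inequality in (F1) gives the claim.
\end{proof}

\subsection{Expansion of the individual statistics}

Let $\tilde u_{it}:=\sum_{l\ge0}(\sum_{j>l}\psi_{ij})'\varepsilon_{t-l}$. The Beveridge--Nelson decomposition (Phillips and Solo, 1992) reads $u_{it}=X_{it}-\Delta\tilde u_{it}$. Let $\gamma_{il}:=Eu_{it}u_{i,t-l}$ and $\hat\gamma_{il}:=T^{-1}\sum_{t=1}^Tu_{it}u_{i,t-l}$.

Let $\mathcal T$ consist of the dates $\ell,2\ell,\dots,(q-1)\ell$ and the integers in $[-k,0]\cup[T-k,T]$. A \emph{boundary term} is an expression
\[
T^{-1/2}\sum_{t\in\mathcal T}\big\{\tilde u_{it}f_{it}(X_i)+u_{it}g_{it}(X_i)\big\},
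\]
where all $f_{it}$ and $g_{it}$ are regular and odd.

A relation for unit $i$ holds \emph{with high probability} if it holds on an event, defined by that unit's series, whose complement has probability $O(T^{-m})$ for every $m$. Remainders are set to zero off this event. Since $N\le T^{1/\delta}$, such a relation holds for all units at once with probability tending to one.

\begin{lemma}\label{lem3}
Let $H_0$ and Assumptions~\ref{as1} and \ref{as2} hold. Fix $\iota\in\{0,1\}$ and real $\nu,\nu'$. Let $\tau_i(w)$ be the value of $\hat n_i^{\iota}\hat v_i^{-\nu}\hat\varsigma_i^{-\nu'}$ in the panel generated by $w\in\{w^0,\dots,w^B\}$. There are constants $\pi_i,\varsigma_i\in[c,C]$ such that, with
\[
F_i(x):=\big\{\pi_in(x)-\varsigma_i^2/(2\pi_i)\big\}^{\iota}V(x)^{-\nu}\varsigma_i^{-\nu'},
\]
we have with high probability $\tau_i(w)=F_i(wX_i)+\cO(\ell^{-1/2})$ and, more precisely,
\begin{equation}\label{eq:exp}
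\tau_i(w)=F_i(wX_i)+\sum_{l=0}^kG_{il}(wX_i)(\hat\gamma_{il}-\gamma_{il})+\mathcal B_i(w)+\cO(1/\ell).
\end{equation}
Here $\mathcal B_i(w)$ is a boundary term. The functions $G_{il}$ do not depend on $w$, and $x\mapsto G_{il}(wx)$ is regular and even.
\end{lemma}

\begin{proof}
Drop the index $i$, and write $x=X_i$, $\xi_t=\xi_t(wx)$ and $u_t^*=w_tu_t$.

\emph{Step 1: moment bounds.} Let $e,e'$ be any of the series $u,\tilde u,x$. For constants $c_t$ and bounded constants $c_{st}$,
\begin{equation}\label{eq:mom}
\sum_tc_te_t=\cO\Big(\big(\textstyle\sum_tc_t^2\big)^{1/2}\Big),\qquad
\displaystyle\sum_{s,t=0}^Tc_{st}e_se'_t=\cO(T),\qquad \hat\gamma_l-\gamma_l=\cO(T^{-1/2}).
\end{equation}
To see this, expand each series in its lags. For a fixed lag or pair of lags, the first and third expressions are martingale sums. In the second, at most $T+1$ terms involve two innovations from the same date, and the other terms form a martingale with $O(T)$ increments of size $\cO(\sqrt T)$. Apply (F1), and sum over the lags using Assumption~\ref{as1}(b).

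\emph{Step 2: sample moments.} Summation by parts gives, for $0\le t\le T$,
\begin{equation}\label{eq:path}
y_t^*=\xi_t+J_t-w_t\tilde u_t,\qquad J_t:=\tilde u_0+\sum_{s=0}^{t-1}(w_{s+1}-w_s)\tilde u_s .
\end{equation}
Only dates in $\mathcal T$ contribute to $J_t$, so $J_t=\cO(\sqrt q)$. Let $\bar y$ and $\bar J$ be averages over dates $0,\dots,T-1$. By \eqref{eq:mom}, $\bar y=\bar\xi+\bar J+\cO(T^{-1/2})$ and $\sum_t(\xi_{t-1}-\bar\xi)w_{t-1}\tilde u_{t-1}=\cO(T)$. Therefore
\begin{equation}\label{eq:V}
\hat V:=\frac1{T^2}\sum_{t=1}^T(y^*_{t-1}-\bar y)^2=V(wx)+\frac2{T^2}\sum_{t=1}^T(\xi_{t-1}-\bar\xi)J_{t-1}+\cO(1/\ell).
\end{equation}
The middle term is a boundary term of size $\cO(\ell^{-1/2})$.

For $0\le j,l\le k$, let $g_{jl}:=T^{-1}\sum_{t=1}^Tu^*_{t-j}u^*_{t-l}$. The signs and the shift of dates affect only $O(q)$ summands, so $g_{jl}=\hat\gamma_{|j-l|}+\cO(1/\ell)$. Sample means of $u^*$ are $\cO(T^{-1/2})$. Hence the sample covariance matrix of $(u_t^*,\dots,u^*_{t-k})$ satisfies
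\begin{equation}\label{eq:Gam}
\hat\Gamma=(\hat\gamma_{|j-l|})_{j,l=0}^k+\cO(1/\ell).
\end{equation}
Next let $\hat m_j:=T^{-1}\sum_{t=1}^T(y^*_{t-1}-\bar y)u^*_{t-j}$. Writing $y^*_{t-1}=y^*_{t-j-1}+\sum_{l=1}^ju^*_{t-l}$ and telescoping gives the identity
\begin{equation}\label{eq:mid}
\hat m_j=\frac{y_{T-j}^{*2}-y_{-j}^2}{2T}-\frac{\bar y(y^*_{T-j}-y_{-j})}{T}+\sum_{l=1}^jg_{lj}-\frac{g_{jj}}2 .
\end{equation}
Each of $y^*_{T-j}-\xi_T$, $y_{-j}$ and $\bar J$ is a combination, with bounded coefficients, of $\tilde u_t$ and $u_t$ for $t\in\mathcal T$. Thus
\begin{equation}\label{eq:m}
\hat m_j=n(wx)+\sum_{l=0}^{j-1}\hat\gamma_l-\frac{\hat\gamma_0}2+\mathcal B+\cO(1/\ell),
\end{equation}
where $\mathcal B$ is a boundary term of size $\cO(\ell^{-1/2})$.

\emph{Step 3: population quantities.} For a positive definite matrix $\Gamma$, let $\phi(\Gamma)=(\phi_0,\dots,\phi_k)'$ minimize $\phi'\Gamma\phi$ subject to $\phi_0=1$, and let $\varsigma^2(\Gamma)$ be the minimum.

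Now take $\Gamma=(\gamma_{|j-l|})$. The spectral density of $u$ is uniformly bounded and Lipschitz, and the long-run variance is one. It is therefore bounded below on a fixed interval around zero. It follows that the eigenvalues of $\Gamma$, and $\varsigma_i^2:=\varsigma^2(\Gamma)$, lie in $[c,C]$.

Put $\pi_i:=\sum_j\phi_j$ and $\beta_j:=\sum_{l=0}^{j-1}\gamma_l-\gamma_0/2$. Extend $\beta_j$ to negative $j$ by $\beta_{j+1}-\beta_j=\gamma_{|j|}$, so that $\beta_j+\beta_{-j}=-\gamma_{|j|}$. The first-order conditions are $\sum_j\phi_j\gamma_{|j-l|}=0$ for $1\le l\le k$. They show that $\sum_j\phi_j\beta_{j-l}$ is the same for all $0\le l\le k$. Consequently,
\begin{equation}\label{eq:yw}
\pi_i\sum_j\phi_j\beta_j=\sum_{j,l}\phi_j\phi_l\beta_{j-l}=-\varsigma_i^2/2 .
\end{equation}
This gives $|\pi_i|\in[c,C]$. The same identity shows that $\sum_j\phi_j$ never vanishes on the convex set of positive definite Toeplitz matrices. It equals one at the identity matrix, so $\pi_i>0$.

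\emph{Step 4: Taylor expansion.} Let a subscript minus delete the index zero. The Frisch--Waugh--Lovell theorem gives
\[
\hat n=\phi(\hat\Gamma)'\hat m,\qquad
\hat v=\hat V-\frac{\hat m_-'\hat\Gamma_-^{-1}\hat m_-}{T},\qquad
\frac{T-k-2}{T}\hat\varsigma^2=\varsigma^2(\hat\Gamma)-\frac{\hat n^2}{T\hat v}.
\]
By Step 2, $(\hat V,\hat m,\hat\Gamma)$ differs from $\big(V(wx),(n(wx)+\beta_j)_j,\Gamma\big)$ by $\cO(\ell^{-1/2})$. With high probability, this difference is at most $T^{-\delta/4}$ and $M(x)\le T^{\delta/8}$. On that event, for large $T$, both $\hat V$ and $\hat v$ exceed $V(wx)/2$, and $\hat\varsigma^2$ and the eigenvalues of $\hat\Gamma$ exceed $c$. Hence
\[
\tau(w)=\{\phi(\hat\Gamma)'\hat m\}^{\iota}\hat V^{-\nu}\varsigma(\hat\Gamma)^{-\nu'}+\cO(1/T).
\]
Expand this function to first order around the point above. Its second derivatives on the connecting segment are at most $CM(x)^C$, so the remainder is $\cO(1/\ell)$. By \eqref{eq:yw}, the leading term is $F_i(wx)$. The first derivatives are fixed functions of $n(wx)$ and $V(wx)$, and they are regular and even. Substituting \eqref{eq:V}, \eqref{eq:Gam} and \eqref{eq:m} gives \eqref{eq:exp}.
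\end{proof}

For $b=1,\dots,B$, define
\[
D_i^b(x):=F_i(w^bx)-F_i(x),\qquad D^b(Y):=\sum_iD_i^b(Y_i),\qquad D:=(D^1,\dots,D^B).
\]

\begin{lemma}\label{lem4}
Under $H_0$ and Assumptions~\ref{as1}--\ref{as3}, $\sum_i\{\tau_i(w^b)-\tau_i(w^0)\}=D^b(X)+o_P(\sigma)$.
\end{lemma}

\begin{proof}
We first prove a general bound. Let $\mathcal A$ be a family of distinct sets of dates, all of size one or all of size two. Let $\eta_{iA}$ be a function of $(\varepsilon_t)_{t\in A}$ that has mean zero in each argument separately, with $\|\eta_{iA}\|_4\le1$. For regular $f_{iA}$, put $U:=\sum_i\sum_{A\in\mathcal A}\eta_{iA}f_{iA}(X_i)$. We claim that
\begin{align}
EU^2&\le C\big(|\mathcal A|N\sigma+|\mathcal A|^2N^2/T\big)&&\text{if all $f_{iA}$ are odd},\label{eq:odd}\\
EU^2&\le C\big(|\mathcal A|+|\mathcal A|^2/T\big)N\sigma&&\text{if all $f_{iA}$ are even and $Ef_{iA}(Z_i)=0$}.\label{eq:even}
\end{align}

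Consider one term $E[\eta_{iA}\eta_{jA'}H(X_i,X_j)]$, where $H(x,x')=f_{iA}(x)f_{jA'}(x')$ is even. Let $Y$ be $X$ with the columns in $A\cup A'$ set to zero. Then $Y$ is independent of the innovations at those dates. Expand $H$ to third order around $Y$, with a remainder that contributes $O(T^{-2})$. Each term of the expansion factors into a bounded moment and the mean of a derivative of $H$ at $Y$. Derivatives of odd order are odd functions. By Lemma~\ref{lem2}(a), the terms of order one and three are thus $O(T^{-1})$ and $O(T^{-2})$.

If $A=A'$, the term of order zero is $O(\varrho_{ij})$ by Lemma~\ref{lem2}(b), and those of order two are $O(1/T)$. The total is $O(\varrho_{ij})$.

If $A\ne A'$, a term vanishes unless its monomial involves every date in the symmetric difference of $A$ and $A'$. There are at least two such dates, so the terms of order zero and one vanish. The total is $O(1/T)$. In the even case we can say more. A second derivative of $H$ is a product of derivatives of orders $(2,0)$, $(1,1)$ or $(0,2)$. The two factors have the same parity, and one of them has Gaussian mean zero. Lemma~\ref{lem2}(b) then improves the total to $O(\varrho_{ij}/T)$. Summing with \eqref{eq:sums} proves \eqref{eq:odd} and \eqref{eq:even}.

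Now subtract \eqref{eq:exp} at $w^0$ from \eqref{eq:exp} at $w^b$, and sum over $i$. There are three kinds of error.
\begin{itemize}
\item The remainders contribute $\cO(N/\ell)$.
\item In the boundary terms, expand $\tilde u_{it}$ and $u_{it}$ in their lags. For lag $l$, apply \eqref{eq:odd} to the sets $\{t-l\}$, $t\in\mathcal T$. Summing over $l$ with Assumption~\ref{as1}(b) gives the $L^2$ bound $C\{(N\sigma/\ell)^{1/2}+N/\ell\}$.
\item The factor multiplying $\hat\gamma_{il}-\gamma_{il}$ is $G_{il}(w^bX_i)-G_{il}(X_i)$. This function is even, and its Gaussian mean is zero because $w^bZ_i$ and $Z_i$ have the same law. Expand $\hat\gamma_{il}-\gamma_{il}$ in pairs of lags $(l_1,l_2)$, and apply \eqref{eq:even} to the $T$ sets $\{t-l_1,t-l-l_2\}$. Summing over the lags gives the $L^2$ bound $C(N\sigma/T)^{1/2}$.
\end{itemize}
After division by $\sigma$, the total is of order $(\sqrt r/\ell)^{1/2}+\sqrt r/\ell\to0$.
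\end{proof}

\subsection{Gaussian approximation and absence of ties}

The next lemma applies to the $F_i$ of Lemma~\ref{lem3} and to bounded linear combinations of them.

\begin{lemma}\label{lem5}
Let Assumptions~\ref{as1}--\ref{as3} hold. Then $E|D(Z)|^2\le C\sigma^2$. Moreover, for every $\varphi:\mathbb R^B\to\mathbb R$ with bounded derivatives up to order three,
\[
E\varphi(D(X)/\sigma)-E\varphi(D(Z)/\sigma)\to0 .
\]
\end{lemma}

\begin{proof}
Each $D_i^b$ is even and has Gaussian mean zero. Its Hermite expansion therefore starts at degree two, and (F2) gives the first claim.

For the second claim, note that $\partial_t^2[F_i(wx)]=(\partial_t^2F_i)(wx)$, so $E\partial_t^2D_i^b(Z_i)=0$. The first and third derivatives are odd. Lemma~\ref{lem2}(b) thus gives, for every hybrid $Y$,
\begin{equation}\label{eq:der}
\big|E\,\partial_t^mD_i^b(Y_i)\,\partial_t^mD_j^b(Y_j)\big|\le CT^{-m}\varrho_{ij},\qquad m=1,2,3.
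\end{equation}

We replace the columns of $X$ by those of $Z$ one at a time. At date $t$, let $Y$ be the current array with column $t$ set to zero, and let $U$ be either $X_{\cdot t}$ or $Z_{\cdot t}$. Inserting $U$ changes $D/\sigma$ by $A_1+A_2+A_3+A_4$, where
\[
A_m^b:=\frac1{m!\,\sigma}\sum_iU_i^m\partial_t^mD_i^b(Y_i)\quad(m\le3),\qquad A_4=\cO\Big(\frac{N}{\sigma T^2}\Big)=\cO(\lambda/T).
\]
The vector $U$ is independent of $Y$, with $EU_iU_j=R_{ij}$ and $|EU_i^mU_j^m|\le C$. By \eqref{eq:der} and \eqref{eq:sums},
\begin{equation}\label{eq:A}
E|A_1|^2\le C/T,\qquad E|A_2|^2\le C\lambda/T,\qquad E|A_3|^2\le C\lambda/T^2 .
\end{equation}
We also need the third moment of $A_1$. Lemma~\ref{lem2}(c), applied conditionally on $U$, gives $\|A_1\|_m\le C(\lambda^{1/2}+\lambda T^{1/m})\le CT^{-\delta/2}$ for $m\ge2/\delta$. Take $m=8/\delta$ and split at $|A_1|=T^{-\delta/4}$ to obtain
\begin{equation}\label{eq:A3}
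E|A_1|^3\le T^{-\delta/4}E|A_1|^2+T^{(m-3)\delta/4}E|A_1|^m\le CT^{-1-\delta/4}.
\end{equation}

With $d:=D(Y)/\sigma$, the value of $\varphi$ after inserting $U$ equals
\[
\varphi(d)+\nabla\varphi(d)'(A_1+A_2)+\tfrac12A_1'\nabla^2\varphi(d)A_1,
\]
up to an error of at most $C(|A_1|^3+|A_1||A_2|+|A_2|^2+|A_3|+|A_4|)$. The displayed expression has the same mean for both choices of $U$, since their first two moments agree. By \eqref{eq:A} and \eqref{eq:A3}, the error has mean at most $C(T^{-\delta/4}+\lambda^{1/2})/T$. Summing over $t$ completes the proof.
\end{proof}

\begin{lemma}\label{lem6}
Let $F_i=(a_in-\kappa_i)V^{-\nu}+a_i'V$, where $\nu\ge0$, $a_i\in[c,C]$ and $|\kappa_i|,|a_i'|\le C$. Let $w=w^1$ be drawn as in Algorithm~\ref{alg}, independently of $Z$, with $\ell/T\to0$. For any sequence of correlation matrices,
\[
\lim_{\eta\downarrow0}\limsup_{T\to\infty}\PP\{|D^1(Z)|\le\eta\sigma\}=0 .
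\]
\end{lemma}

\begin{proof}
The idea is to vary the paths only near the end of the sample, where $V$ is almost unaffected. Fix $h\in(0,1/2)$; the constants below do not depend on $h$. Among the last $\lfloor hT\rfloor$ dates, let $I_+$ and $I_-$ be those with $w_t=1$ and $w_t=-1$. The difference $|I_+|-|I_-|$ has mean zero and variance at most $\ell T$. Hence $|I_\pm|\ge hT/3$ with probability tending to one, and we condition on such a $w$.

Let $\zeta_i^\pm:=|I_\pm|^{-1/2}\sum_{t\in I_\pm}Z_{it}$. Let $Z^\circ$ be $Z$ with each row demeaned on $I_+$ and on $I_-$. Then $\zeta^+$, $\zeta^-$ and $Z^\circ$ are independent, and $\zeta^\pm\sim\mathcal N(0,R)$. The derivative with respect to $\zeta_i^\pm$ is $\partial_\pm=|I_\pm|^{-1/2}\sum_{t\in I_\pm}\partial_t$.

\emph{Step 1: quadratic approximation.} Given $Z^\circ$, expand $D_i^1(Z_i)$ in Hermite polynomials of $(\zeta_i^+,\zeta_i^-)$. Let $P_i$ collect the terms of degree at most two, and $Q_i$ the rest. The conditional second moment of $Q_i$ is at most the sum of those of the third derivatives in $(\zeta_i^+,\zeta_i^-)$. By regularity, these derivatives are $\cO(h^{3/2})$. With $P:=\sum_iP_i$ and $Q:=\sum_iQ_i$, (F2) gives
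\begin{equation}\label{eq:PQ}
D^1(Z)=P+Q,\qquad EQ^2\le Ch^3\sigma^2 .
\end{equation}

For $s,t\in I_+\cup I_-$, direct differentiation gives
\begin{equation}\label{eq:corner}
|T\partial_s\partial_tn-1|\le2h,\qquad \sqrt T|\partial_tV|\le4hM,\qquad T|\partial_s\partial_tV|\le2h .
\end{equation}
Hence $T\partial_s\partial_tF_i=a_iV^{-\nu}+O(hM^C)$. If $s\in I_+$ and $t\in I_-$, then $w_sw_t=-1$, and the two parts of $D_i^1$ contribute with the same sign:
\[
T\partial_s\partial_tD_i^1(x)=-a_i\{V(wx)^{-\nu}+V(x)^{-\nu}\}+O(hM(x)^C).
\]
The coefficient of $\zeta_i^+\zeta_i^-$ in $P_i$ is $p_i=E[\partial_+\partial_-D_i^1(Z_i)\mid Z^\circ]$. Put $h_*:=(|I_+||I_-|)^{1/2}/T\ge h/3$ and $v_i:=a_iE[V(wZ_i)^{-\nu}+V(Z_i)^{-\nu}\mid Z^\circ]$. Then
\begin{equation}\label{eq:coef}
p_i=-h_*(v_i+e_i),\qquad v_i>0,\qquad Ev_i^{-2}\le C,\qquad Ee_i^2\le Ch^2,
\end{equation}
where the bound on $Ev_i^{-2}$ follows from Jensen's inequality.

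\emph{Step 2: a lower bound for the quadratic part.} The matrix $(R_{ij}^2)$ is positive semidefinite, so $|p|_R:=(\sum_{i,j}R_{ij}^2p_ip_j)^{1/2}$ is a seminorm. The part of $P$ that is odd in both $\zeta^+$ and $\zeta^-$ is $\sum_ip_i\zeta_i^+\zeta_i^-$, and it is orthogonal to the rest. Thus $E[P^2\mid Z^\circ]\ge|p|_R^2$.

Jensen's inequality with weights $R_{ij}^2/\sigma^2$ gives
\[
E\frac{\sigma^2}{|v|_R^2}\le\sum_{i,j}\frac{R_{ij}^2}{\sigma^2}E\frac1{v_iv_j}\le C .
\]
Also $E|e|_R^2\le Ch^2\sigma^2$. Outside an event of probability $Ch^{1/2}$, we therefore have $|v|_R\ge2h^{1/4}\sigma$ and $|e|_R\le h^{1/4}\sigma$, so that $|p|_R\ge h^{5/4}\sigma/3$. Apply (F3) conditionally on $Z^\circ$, and then use \eqref{eq:PQ}:
\[
\PP\{|D^1(Z)|\le h^{11/8}\sigma\}\le\PP\{|P|\le2h^{11/8}\sigma\}+\PP\{|Q|>h^{11/8}\sigma\}\le Ch^{1/16}.
\]
Letting $h\downarrow0$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

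Now let $w^1,\dots,w^B$ be independent draws. The preceding bounds are uniform in the signs, so they continue to hold. By passing to subsequences, we may assume that $r$ either diverges or is bounded.

In each case, we find constants $k_T>0$ and a function $\Psi$ of the $N\times T$ array with the following properties. Put $E_b:=k_T\{S(w^b)-S\}$ and $E_b^\circ:=\Psi(w^bZ)-\Psi(Z)$.
\begin{itemize}
\item[(i)] $E\varphi(E_1,\dots,E_B)-E\varphi(E_1^\circ,\dots,E_B^\circ)\to0$ for every $\varphi$ as in Lemma~\ref{lem5}.
\item[(ii)] $\lim_{\eta\downarrow0}\limsup_T\PP(|E_1^\circ|\le\eta)=0$.
\end{itemize}

\emph{Group-mean statistics.} Lemma~\ref{lem3} gives
\begin{equation}\label{eq:Fgm}
F_i=(a_in-\kappa_i)V^{-\nu},\qquad a_i,\kappa_i\in[c,C],\qquad \nu\in\{\tfrac12,1\}.
\end{equation}
Take $k_T=1/\sigma$ and $\Psi(Y)=\sum_iF_i(Y_i)/\sigma$. Lemmas~\ref{lem4} and \ref{lem5} give (i), and Lemma~\ref{lem6} gives (ii).

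\emph{Pooled statistics, $r\to\infty$.} By Lemma~\ref{lem3}, $\bar n(w)=\mathsf n(wX)+o_P(1)$ and $\bar v(w)=\mathsf v(wX)+o_P(1)$, where
\[
\mathsf n(Y):=\frac1N\sum_i\{a_in(Y_i)-\kappa_i\},\qquad \mathsf v(Y):=\frac1N\sum_i\varsigma_i^{-2}V(Y_i),
\]
and $a_i,\kappa_i\in[c,C]$. Put $\mathsf n_0:=E\mathsf n(Z)$, which is bounded, and $\mathsf v_0:=E\mathsf v(Z)\in[c,C]$. By Lemma~\ref{lem2}(b) and \eqref{eq:sums}, the mean squares of $\mathsf n(wX)-\mathsf n_0$ and $\mathsf v(wX)-\mathsf v_0$ are at most $C\sigma/N\to0$. By Lemmas~\ref{lem4} and \ref{lem5}, $\bar n(w^b)-\bar n$ and $\bar v(w^b)-\bar v$ are $O_P(\sigma/N)$. The mean value theorem gives
\[
\mathsf v_0^{\nu}\{S(w^b)-S\}=N\{\bar n(w^b)-\bar n\}-\frac{\nu\mathsf n_0}{\mathsf v_0}N\{\bar v(w^b)-\bar v\}+o_P(\sigma).
\]
Take $k_T=\mathsf v_0^\nu/\sigma$ and $\Psi(Y)=\sum_iF_i(Y_i)/\sigma$ with $F_i=a_in-\kappa_i-(\nu\mathsf n_0/\mathsf v_0)\varsigma_i^{-2}V$. Lemmas~\ref{lem4}--\ref{lem6} again give (i) and (ii).

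\emph{Pooled statistics, $r$ bounded.} Here $\sigma$ is of order $N$. Take $k_T=1/N$ and $\Psi=\mathsf n/\mathsf v^\nu$. Jensen's inequality gives $1/\mathsf v(Y)\le CN^{-1}\sum_i1/V(Y_i)$, which is $\cO(1)$ on hybrids. Hence $S(w^b)/N=\Psi(w^bX)+o_P(1)$. The third derivative of $\Psi(w^bY)$ along a column $X_{\cdot t}$ or $Z_{\cdot t}$ is $\cO(T^{-3/2})$, because $\mathsf n$ and $\mathsf v$ are averages of regular functions. Replacing the columns one at a time gives (i).

For (ii), use the notation in the proof of Lemma~\ref{lem6}, and define
\[
P:=N\big\{\mathsf n(wZ)\mathsf v(wZ^\circ)^{-\nu}-\mathsf n(Z)\mathsf v(Z^\circ)^{-\nu}\big\}.
\]
Given $Z^\circ$, this is a sum over $i$ of quadratic polynomials in $(\zeta_i^+,\zeta_i^-)$. The arrays $Z$ and $Z^\circ$ agree on the first half of the sample. The proof of Lemma~\ref{lem1}, with runs in that half, gives $1/\mathsf v(wZ^\circ)=\cO(1)$. By \eqref{eq:corner}, $\mathsf v(wZ)-\mathsf v(wZ^\circ)=\cO(h^{3/2})$. Both bounds also hold without $w$.

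It follows that $NE_1^\circ=P+Q$ with $EQ^2\le Ch^3\sigma^2$. By \eqref{eq:corner}, \eqref{eq:coef} holds with $v_i=a_i\{\mathsf v(wZ^\circ)^{-\nu}+\mathsf v(Z^\circ)^{-\nu}\}$. Step 2 of that proof uses nothing else, so (ii) holds.

\emph{Conclusion.} If $\tilde w$ is a further independent draw, then $\tilde wZ$ has the law of $Z$, and $\tilde w,w^1\tilde w,\dots,w^B\tilde w$ are i.i.d. Hence $\Psi(w^0Z),\dots,\Psi(w^BZ)$ are exchangeable. By (ii), ties have vanishing probability, so $\PP(\max_bE_b^\circ\le0)\to1/(B+1)$. Approximate the indicator of the negative orthant from above and below by smooth functions. Then (i) and (ii) give
\[
E\hat p^B=\PP\big(\max_bE_b\le0\big)\to\frac1{B+1}.
\]
This holds for every $B$, and these are the moments of the uniform law on $[0,1]$. The first claim follows by the method of moments and P\'olya's theorem. Given the data, the count in $\hat p_B$ is binomial with parameters $B$ and $\hat p$. Its limit is therefore uniform on $\{0,\dots,B\}$, which gives the second claim. \qed

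\subsection{Proof of Theorem \ref{th2}}

\emph{Step 1: two Brownian moments.} Let $W$ be a standard Brownian motion, and put $n_\infty:=W(1)^2/2-W(1)\int_0^1W$ and $V_\infty:=\int_0^1(W-\int_0^1W)^2$. By Donsker's theorem and Lemma~\ref{lem1}, $(\xi_T/\sqrt T,n,V)$ evaluated at $Z_i$ converges to $(W(1),n_\infty,V_\infty)$, together with all moments, including negative moments of $V$.

The map $W(t)\mapsto W(1)-W(1-t)$ preserves the law of $W$. It fixes $W(1)$ and $V_\infty$, and it changes the sign of $n_\infty$. Hence
\begin{equation}\label{eq:rev}
E[n_\infty V_\infty^{-\nu}\mid W(1)]=0 .
\end{equation}

The inequality of Anderson (1955) states that $\PP(G+zf\in K)$ is nonincreasing in $|z|$ when $G$ is centered Gaussian, $f$ is fixed, and $K$ is closed, convex and symmetric. Apply it with $G$ a Brownian bridge, $f(t)=t$, and $K$ a sublevel set of $V_\infty$. It shows that $E[V_\infty^{-\nu}\mid W(1)=z]$ is nonincreasing in $|z|$. Each probability tends to zero as $|z|\to\infty$, so by dominated convergence this expectation does too. It is therefore not constant, and
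\begin{equation}\label{eq:slope}
\beta:=-\tfrac12E[(W(1)^2-1)V_\infty^{-\nu}]>0 .
\end{equation}

\emph{Step 2: the effect on one unit.} Let $\theta_i:=c_i/\sqrt r\to0$. Let $\tau_i^\theta(w)$ and $\tau_i(w)$ be the individual statistics under the alternative and under the null, built from the same errors. Under the alternative, the bootstrap increments change by $z_t:=-w_t\theta_iy_{i,t-1}/T$.

The null path is $\xi_t(X_i)+\tilde u_{i0}-\tilde u_{it}$, and $\max_t|\tilde u_{it}|=\cO(T^{1/4})$. Solving the recursion shows that the alternative path differs from the null path by at most $\theta_i$ times the maximum absolute value of the latter. Thus
\[
\max_t|y_{it}-\xi_t(X_i)|=\cO(\theta_i\sqrt T+T^{1/4}),\qquad \max_t|z_t|=\cO(\theta_iT^{-1/2}).
\]
By \eqref{eq:path} and \eqref{eq:mid}, the changes in $\hat V$, $\hat m_j$ and $\hat\Gamma$ equal, respectively,
\[
V(wX_i+z)-V(wX_i),\qquad n(wX_i+z)-n(wX_i),\qquad 0,
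\]
each up to $\cO(\theta_i\ell^{-1/2})$. Lemma~\ref{lem1} gives $1/V(wX_i+z)=\cO(1)$, so the bounds in Step 4 of Lemma~\ref{lem3} hold for both panels. A Taylor expansion gives, with high probability,
\[
\tau_i^\theta(w)-\tau_i(w)=\theta_iK_i^w(X_i)+\cO\big(\theta_i(\theta_i+\ell^{-1/2}+T^{-1/4})+T^{-1}\big),
\]
where, with $F_i$ as in \eqref{eq:Fgm},
\[
K_i^w(x):=-\frac1T\sum_{t=1}^Tw_t(\partial_tF_i)(wx)\,\xi_{t-1}(x).
\]
Since $\sum_i\theta_i=O(\sigma)$ and $N/T=o(\sigma)$, the remainders sum to $o_P(\sigma)$.

\emph{Step 3: aggregation.} The function $K_i^w$ is regular and even. By Lemma~\ref{lem2}(b), replacing $K_i^w(X_i)$ by $EK_i^w(Z_i)$ changes the sum over $i$ by a term with mean square $O(N\sigma/r)=o(\sigma^2)$. Gaussian integration by parts gives
\[
EK_i^w(Z_i)=-\frac1T\sum_{s<t}w_sw_t\,E\partial_s\partial_tF_i(Z_i).
\]
For random $w$, this has $L^2$ norm $O(\ell/T)$. Indeed, pairs within a block contribute $O(\ell/T)$, and pairs of distinct blocks give at most $q^2$ orthogonal terms of size $O(\ell^2/T^2)$. For $w=w^0$, another integration by parts, together with \eqref{eq:rev} and \eqref{eq:slope}, gives
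\[
EK_i^{w^0}(Z_i)=-\tfrac12E[(\xi_T(Z_i)^2/T-1)F_i(Z_i)]+O(1/T)=-\kappa_i\beta+o(1).
\]

Consequently, for random $w$, the value of $\{S(w)-S\}/\sigma$ under the alternative equals its value under the null plus $\beta N^{-1}\sum_ic_i\kappa_i+o_P(1)$. By Lemmas~\ref{lem4} and \ref{lem5} and Chebyshev's inequality, the null value falls below $-a$ with probability at most $C/a^2+o(1)$. Thus $\limsup E\hat p=\limsup\PP\{S(w)\le S\}\le C/\bar c^{\,2}$. Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{th3}}

(a) Drop the index $i$ and fix $w$. Define $\chi_1:=w_1e_1$ and $\chi_t:=w_te_t+(w_{t-1}-w_t)e'_{t-1}$ for $t\ge2$. The $\chi_t$ are independent centered Gaussian variables. Their variance is five on $\mathcal C:=\{t\ge2:w_t\ne w_{t-1}\}$ and one elsewhere.

Up to an additive constant, the bootstrap path equals $\xi_t(\chi)+w_te'_t$ for $t\ge1$, and $w_1e'_0$ at $t=0$. The jumps at the block boundaries are now part of the random walk. Steps 2 and 4 of Lemma~\ref{lem3} therefore apply with $\chi$ in place of $wx$ and without the term $J_t$, which reduces every remainder to $\cO(1/T)$. With high probability, $\tau(w)$ equals
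\[
\bar\tau(w):=F(\chi)+G_0(\chi)(\hat\gamma_0-3)+T^{-1/2}\{e'_0f(\chi)+e'_Tg(\chi)\}+\cO(1/T),
\]
where $F=(an-\kappa)V^{-\nu}$ is as in \eqref{eq:Fgm}, and $f(\chi),g(\chi)=\cO(1)$.

The third term has mean zero, because $e'_0$ and $e'_T$ are independent of $\chi$. For the second, Gaussian integration by parts gives
\[
E[G_0(\chi)(u_t^2-3)]=\sum_{s,s'}\mathrm{Cov}(\chi_s,u_t)\,\mathrm{Cov}(\chi_{s'},u_t)\,E\partial_s\partial_{s'}G_0(\chi)=O(1/T),
\]
since only $s,s'\in\{t,t+1\}$ contribute. Hence $E\bar\tau(w)=EF(\chi)+O(1/T)$.

Now let the variances on $\mathcal C$ be $1+4\vartheta$, with $0\le\vartheta\le1$. The derivative of $EF$ with respect to $\vartheta$ is $2\sum_{t\in\mathcal C}E\partial_t^2F$. By regularity and Lemma~\ref{lem1}, the second derivative is $O(q^2/T^2)$. With $H_t:=TE\partial_t^2F(Z_1)$, we obtain
\[
E\{\bar\tau(w)-\bar\tau(w^0)\}=\frac2T\sum_{t\in\mathcal C}H_t+O(\ell^{-2}+T^{-1}).
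\]
The quantities $\sqrt T\partial_tn$, $\sqrt T\partial_tV$, $T\partial_t^2n$ and $T\partial_t^2V$ are Lipschitz in $t/T$ with constant $CM$. Thus $|H_t-H_s|\le C|t-s|/T$. For random $w$, each of the $q-1$ dates $\ell+1,2\ell+1,\dots$ belongs to $\mathcal C$ independently with probability $1/2$. The last display is therefore $\ell^{-1}\{T^{-1}\sum_tH_t+o_P(1)\}$. Finally, integration by parts, the homogeneity of $n$ and $V-1/T$, and \eqref{eq:rev} give
\[
\frac1T\sum_tH_t=E[Z_1'\nabla F(Z_1)]\to2\nu\kappa EV_\infty^{-\nu}>0 .
\]

Given $w$, the variables $\bar\tau_i(w)-\bar\tau_i(w^0)$ are i.i.d.\ over $i$ with bounded moments. With probability tending to one, their mean is at least $c/\ell$ and their sum equals $S(w)-S$. If $\liminf N/\ell^2>0$, the central limit theorem, applied along subsequences on which the variance converges, gives $\limsup E\hat p=\limsup\PP\{S(w)\le S\}<1/2$. If $N/\ell^2\to\infty$, Chebyshev's inequality gives $E\hat p\to0$.

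(b) Let $d:=c/(T\sqrt N)$ and $\rho:=1-d$. Let $\PP_T$ be the null law with $\mu_i=0$ and
\[
u_{it}=e_{it}-d\sum_{l=1}^T\rho^{l-1}e_{i,t-l},
\]
where the $e_{it}$ are independent $\mathcal N(0,1)$. Since $dT^2=cT/\sqrt N\to0$, Assumption~\ref{as1} holds for large $T$.

Under $\mathbb Q_T$, we have $\Delta y_{it}=e_{it}-d\sum_{l=1}^{t-1}\rho^{l-1}e_{i,t-l}$. Let $\Sigma_P$ and $\Sigma_Q$ be the covariance matrices of $(\Delta y_{i,1-k},\dots,\Delta y_{iT})$ under the two laws. In both matrices, the diagonal entries are $1+O(d^2T)$, and the $(s,t)$ entry with $1\le s<t$ is $-d\rho^{t-s-1}+O(d^2T)$. The $O(T)$ off-diagonal entries that involve a presample date are $O(d)$.

Both matrices are therefore within $O(dT)=o(1)$ of the identity in operator norm. Their difference has squared Frobenius norm at most $C(d^4T^4+d^2T)$. The Kullback--Leibler divergence between the two Gaussian panels is then at most
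\[
CN(d^4T^4+d^2T)=C(c^4/N+c^2/T)\to0 .
\]
Pinsker's inequality completes the proof. \qed

\end{document}
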